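\documentclass[preprint,eqsecnum,aps,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,bm}

\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Polynomial Entanglement of Rank-$2$ and Higher-Rank Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An SL-invariant polynomial $P$ of degree $d$ defines a linear entanglement monotone $E=|P|^{2/d}$. Examples are the concurrence, the three-tangle, and the four-qubit monotones ${\cal G}^{(4)}_j$, whose convex roofs Jung and Park computed for three one-parameter families of rank-$2$ states. We determine the convex roof for every such $P$ and every rank-$2$ state. It is the minimum of an explicit function on a polytope in $\mathbb{R}^3$, and every local minimum is global. We then prove that every mixed state, of any rank and any number of parties, has an optimal decomposition in which $E$ vanishes on all vectors except at most one. This vector can be chosen to have all symmetries of the state. As a consequence, the entanglement of a stabilizer state mixed with white noise is exactly linear above its threshold. We also compute ${\cal G}^{(4)}_1$ analytically for a family of four-qubit states of rank up to nine.
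\end{abstract}

\maketitle

\section{Introduction}

Polynomial invariants quantify the different types of entanglement of a multipartite pure state. States prepared in a laboratory are mixed, however, and for these the measures are defined by a minimum over all pure-state decompositions. Beyond quadratic invariants this minimum has been found only for special families. The main obstacle is that one does not know in advance what an optimal decomposition looks like.

\subsection{Entanglement Measures}

Throughout the paper the Hilbert space is finite-dimensional, vectors need not be normalized, and $[\phi]=\ket{\phi}\bra{\phi}$. For a homogeneous polynomial $P$ of degree $d\geq1$ in the components of $\phi$ we put
\begin{equation}
\label{def}
E(\phi)=|P(\phi)|^{2/d},\qquad
E(\rho)=\min\Big\{\sum_iE(\phi_i)\;:\;\rho=\sum_i[\phi_i]\Big\}.
\end{equation}
The second expression is the convex roof. The minimum is attained by a finite decomposition, which is called optimal, and $E$ is convex and homogeneous of degree one on positive operators\cite{roof}. If $P$ is invariant under local operations of determinant one, $E$ is an entanglement monotone\cite{verst}. This covers the concurrence\cite{woot}, the three-tangle (the square root of the residual entanglement\cite{ckw}), and the $G$-concurrence\cite{gour}.

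For four qubits, Osterloh and Siewert\cite{os} introduced the measures ${\cal F}^{(4)}_j=|P_j|$ with
\begin{eqnarray}
\label{filters}
P_1&=&(\mu\nu22)(\mu2\lambda2)(2\nu\lambda2),\nonumber\\
P_2&=&(\mu\nu22)(\mu2\lambda2)(2\nu2\tau)(22\lambda\tau),\\
P_3&=&\tfrac12(\mu\nu22)(\mu\nu22)\,(\alpha2\beta2)(\alpha2\beta2)\,(\kappa22\lambda)(\kappa22\lambda).\nonumber
\end{eqnarray}
Here $(\mu\nu\lambda\tau)=\phi^T(\sigma_\mu\otimes\sigma_\nu\otimes\sigma_\lambda\otimes\sigma_\tau)\phi$ with $\sigma_0=\openone$, and repeated Greek indices are contracted with $g=\mbox{diag}(-1,1,0,1)$. The degrees are $6$, $8$, and $12$. The corresponding monotones (\ref{def}) are denoted by ${\cal G}^{(4)}_j$.

We call $\zeta$ a {\it root} if $P(\zeta)=0$, and we call all other vectors {\it entangled}. The operators $[\zeta]$ generate the closed convex cone ${\cal Z}=\{\omega\geq0:E(\omega)=0\}$.

\subsection{Known Convex Roofs}

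For $d=2$ the roof is known for all states\cite{woot,uhl}. For higher degree, exact results include mixtures of three-qubit GHZ and W states\cite{losu,vieh,rank3}, GHZ-symmetric states\cite{se}, and the $G$-concurrence of axisymmetric states\cite{sentis}. Jung and Park\cite{jp} treated the four-qubit states $\rho_j=p[\Phi_j]+(1-p)[{\rm W}_4]$, where
\begin{eqnarray}
\ket{\Phi_1}&=&(\ket{0000}+\ket{1111})/\sqrt2,\nonumber\\
\ket{\Phi_2}&=&(\sqrt2\ket{1111}+\ket{1000}+\ket{0100}+\ket{0010}+\ket{0001})/\sqrt6,\\
\ket{\Phi_3}&=&(\ket{1111}+\ket{1100}+\ket{0010}+\ket{0001})/2,\nonumber\\
\ket{{\rm W}_4}&=&(\ket{0111}+\ket{1011}+\ket{1101}+\ket{1110})/2.\nonumber
\end{eqnarray}
They proposed decompositions and tested them against plots of the characteristic curves of Ref.\cite{osu}.

Regula and Adesso\cite{ra} later solved all rank-$2$ states whose range contains only one root, or two roots of equal multiplicity. Further cases with degenerate roots appear in Ref.\cite{gartzke}. For the three-tangle with four distinct roots, Neveling and Osterloh\cite{nev} used decompositions with one entangled vector. They found by inspection that a second one did not help, and stated that a proof is missing. Osterloh\cite{ost} described the whole Bloch ball spanned by the GHZ and W states along these lines. He asked for examples in which two entangled vectors are needed.

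\subsection{Motivation and Results}

Decompositions of the form
\begin{equation}
\label{one}
\rho=[\psi]+\omega,\qquad\omega\in{\cal Z},
\end{equation}
go back to Lewenstein and Sanpera\cite{ls}, and Wellens and Ku\'s\cite{wk} related them to the concurrence. Rodriques, Datta, and Love\cite{rdl} showed that they exist for every $P$ and $\rho$. They used the smallest possible $E(\psi)$ as an upper bound on $E(\rho)$.

Our main result is that this bound is always exact. That is, {\it for every homogeneous polynomial $P$ and every state $\rho$,}
\begin{equation}
\label{main}
E(\rho)=\min\big\{E(\psi)\;:\;\rho-[\psi]\in{\cal Z}\big\}.
\end{equation}
This supplies the proof missing in Ref.\cite{nev}, answers the question of Ref.\cite{ost} in the negative, and does so in every rank. In rank $2$ it takes the explicit form (\ref{rank2}).

Section II contains the proofs, a necessary and sufficient criterion for optimality, and the application to stabilizer states. Section III gives analytic results for four qubits. Section IV compares them with earlier work and states the limits of the method.

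\section{Entanglement of Arbitrary Mixed States}

All our lower bounds come from one inequality, which we derive first. Let $u$ be entangled and let $v$ be arbitrary. Write
\begin{equation}
\label{roots}
P(zu+v)=P(u)\prod_{k=1}^d(z-z_k),\qquad m=\frac1d\sum_kz_k,\qquad R=\max_k|z_k-m|.
\end{equation}
Thus $m$ is the centroid of the roots, counted with multiplicity. We claim that for all complex $x$ and $y$
\begin{equation}
\label{key}
E(xu+yv)\;\geq\;E(u)\left(|x-my|^2-R^2|y|^2\right).
\end{equation}

For $y=0$ the two sides agree, so by homogeneity we may take $y=1$. Put $s=|x-m|$. The claim is evident if $R=0$ or $s\leq R$. If $s>R>0$, write $z_k-m=(a_k+ib_k)(x-m)/s$ with real $a_k$ and $b_k$. Then $\sum_ka_k=0$, $a_k^2+b_k^2\leq R^2$, and $|x-z_k|\geq s-a_k>0$. The function $\ln(s-a)$ is strictly concave on $[-R,R]$, so it lies above its chord:
\begin{equation}
\ln|x-z_k|\geq\ln(s-a_k)\geq\frac{R-a_k}{2R}\ln(s+R)+\frac{R+a_k}{2R}\ln(s-R).
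\end{equation}
Summing over $k$ gives $\prod_k|x-z_k|^{2/d}\geq s^2-R^2$, which is Eq.~(\ref{key}).

If both sides of Eq.~(\ref{key}) are equal and positive for some $y\neq0$, then $R=0$ or every $a_k$ is $\pm R$. In that case there is a single root, or there are two roots of equal multiplicity.

In function theory, Eq.~(\ref{key}) is a form of the classical bound $|F'(z)|\leq(1-|z|^2)^{-1}$ for normalized convex maps with $F''(0)=0$\cite{fink}. Its use here was suggested by the related uniqueness of the maximum of the conformal radius of a bounded convex domain\cite{haegi}.

\subsection{Case of Rank $2$}

Let $\rho$ have rank $2$. If $P$ vanishes on its range, then $E(\rho)=0$. Otherwise we can write $\rho=[u]+[v]$ with $u$ entangled. The two vectors need not be orthogonal. Any decomposition of $\rho$ into vectors $x_iu+y_iv$ satisfies $\sum|x_i|^2=\sum|y_i|^2=1$ and $\sum x_i\bar y_i=0$. Hence Eq.~(\ref{key}) gives
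\begin{equation}
\label{lower}
E(\rho)\geq E(u)\left(1+|m|^2-R^2\right).
\end{equation}

\subsubsection{Construction of the decomposition}

We represent $xu+yv$ by the column $(y,x)^T$, so that $\rho$ becomes the unit matrix. The roots then have the Bloch vectors ${\bm n}_k$ below, and we also introduce a constant $K$:
\begin{equation}
\label{bloch}
{\bm n}_k=\frac{(2\re z_k,\;2\im z_k,\;1-|z_k|^2)}{1+|z_k|^2},\qquad
K=E(u)\prod_k(1+|z_k|^2)^{1/d}.
\end{equation}
A unit column with Bloch vector ${\bm n}$ has $|x-z_ky|^2=(1+|z_k|^2)(1-{\bm n}_k\cdot{\bm n})/2$. Its entanglement is therefore
\begin{equation}
\label{pure}
K\prod_k\left(\frac{1-{\bm n}_k\cdot{\bm n}}{2}\right)^{1/d},
\end{equation}
which is the product of distances of Ref.\cite{ra}.

Let $\Pi$ be the convex hull of the ${\bm n}_k$. Then $\rho\in{\cal Z}$ exactly when ${\bm0}\in\Pi$, and we suppose for now that ${\bm0}\notin\Pi$. Each ${\bm r}\in\Pi$, with $r=|{\bm r}|$ and $\hat{\bm r}={\bm r}/r$, gives a decomposition
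\begin{equation}
\label{decomp}
\openone=\frac{2r}{1+r}\;\frac{\openone-\hat{\bm r}\cdot{\bm\sigma}}{2}
+\frac{2}{1+r}\;\frac{\openone+{\bm r}\cdot{\bm\sigma}}{2}.
\end{equation}
The first term is pure and the second lies in ${\cal Z}$. Every decomposition (\ref{one}) of $\rho$ arises in this way. By Eq.~(\ref{pure}) the entanglement of the first term is $Kf({\bm r})$, where
\begin{equation}
f({\bm r})=\frac{1}{1+r}\prod_{k=1}^d(r+{\bm n}_k\cdot{\bm r})^{1/d}.
\end{equation}
A factor can vanish only if ${\bm r}=-r{\bm n}_k$, which would put ${\bm0}$ in $\Pi$. So $f$ is positive and smooth near $\Pi$.

\subsubsection{Proof of optimality}

Let ${\bm r}$ be any local minimum of $f$ on $\Pi$. Since $\Pi$ is convex,
\begin{equation}
\label{kkt}
({\bm n}_k-{\bm r})\cdot\nabla\ln f({\bm r})\geq0\qquad(k=1,\dots,d).
\end{equation}
A unitary mixing of $u$ and $v$ preserves $\rho$, rotates all Bloch vectors, and leaves $K$ unchanged by Eq.~(\ref{pure}). We may therefore choose $u$ along the entangled vector in Eq.~(\ref{decomp}). Then ${\bm r}=(0,0,r)$ and $Kf({\bm r})=2rE(u)/(1+r)$.

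In this frame Eq.~(\ref{bloch}) gives $(\hat{\bm r}+{\bm n}_k)/(1+{\bm n}_k\cdot\hat{\bm r})=(\re z_k,\im z_k,1)$. Hence
\begin{equation}
r\nabla\ln f=\Big(\re m,\;\im m,\;\frac1{1+r}\Big),
\end{equation}
and
\begin{equation}
\label{slope}
r\,({\bm n}_k-{\bm r})\cdot\nabla\ln f=\frac{1}{1+|z_k|^2}\left(|m|^2+\frac{1-r}{1+r}-|z_k-m|^2\right).
\end{equation}
Thus Eq.~(\ref{kkt}) says precisely that $1+|m|^2-R^2\geq2r/(1+r)$. With Eq.~(\ref{lower}) this gives $E(\rho)\geq Kf({\bm r})$, so the decomposition (\ref{decomp}) is optimal. We conclude that {\it for every rank-$2$ state on whose range $P$ is not identically zero,}
\begin{equation}
\label{rank2}
E(\rho)=K\min_{{\bm r}\in\Pi}\frac{\prod_{k=1}^d(r+{\bm n}_k\cdot{\bm r})^{1/d}}{1+r}
=\max_{u,v}\,E(u)\left(1+|m|^2-R^2\right)_+ .
\end{equation}
Here $(t)_+=\max(t,0)$, and the maximum runs over all $\rho=[u]+[v]$ with $u$ entangled. If ${\bm0}\in\Pi$, all three expressions vanish. The argument above applies to any local minimum with $f>0$, and $f\geq0$ everywhere, so {\it every local minimum is global}. Each trial point in the first expression gives an upper bound, and each trial pair in the second gives a lower bound.

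\subsubsection{Which roots occur}

The optimal decompositions obey a simple rule. {\it Let $u$ be entangled, let $v$ be independent of $u$, and let $t_k\geq0$. The decomposition}
\begin{equation}
\label{far}
\rho=[u]+\sum_kt_k[z_ku+v]
\end{equation}
{\it is optimal if and only if it uses only roots farthest from the centroid, that is, $t_k>0$ implies $|z_k-m|=R$.}

Indeed, the right side of Eq.~(\ref{key}) is a Hermitian form, so its sum is the same for all decompositions of $\rho$. If only farthest roots occur, this sum is $E(u)$, which proves optimality.

For the converse, note that rescaling $u$ or changing $v$ within the plane acts on the $z_k$ by a similarity, which preserves the set of farthest roots. We may thus use the frame of Eq.~(\ref{slope}). There ${\bm r}$ is a convex combination, with positive weights, of the ${\bm n}_k$ that occur. The same combination of the nonnegative numbers (\ref{kkt}) is zero, so each of them is zero. By Eq.~(\ref{slope}) these roots are farthest from $m$.

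In particular, suppose that $R>0$ and that $z_1$ has multiplicity $d_1>d/2$. From $\sum_k(z_k-m)=0$ we get $d_1|z_1-m|\leq(d-d_1)R$, so $|z_1-m|<R$. Such a root never occurs in an optimal decomposition (\ref{far}).

\subsection{Case of Arbitrary Rank}

\subsubsection{Proof of the main result}

Among the optimal decompositions of $\rho$, take one with the fewest entangled vectors. Suppose that it contains two of them, $\phi_1$ and $\phi_2$. If they are parallel, they can be merged at the same cost. If not, $\tau=[\phi_1]+[\phi_2]$ has rank $2$. By the previous subsection, $\tau=[\chi]+\omega'$ with $\omega'\in{\cal Z}$ and
\begin{equation}
E(\chi)=E(\tau)\leq E(\phi_1)+E(\phi_2),
\end{equation}
where $\chi=0$ is allowed. In both cases we obtain an optimal decomposition with fewer entangled vectors, which is a contradiction. This proves Eq.~(\ref{main}).

\subsubsection{Uniqueness and symmetry}

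The minimizers in Eq.~(\ref{main}) form a nonempty compact set, so one of them has least norm. We show that it is unique up to a phase, by the averaging argument used for best approximations in Refs.\cite{kl,rdl}.

Suppose that $\psi$ and $\psi'$ are two such vectors and are not parallel. Then $\tau=([\psi]+[\psi'])/2$ has rank $2$, $\rho-\tau\in{\cal Z}$, and $E(\tau)\leq E(\rho)$. Write $\tau=[\chi]+\omega'$ optimally. Then $\chi$ is also a minimizer. Since $\tau$ has rank $2$, $\omega'\neq0$, and so $\|\chi\|^2<\tr\tau=\|\psi\|^2$. This is impossible.

We denote the minimizer of least norm by $\psi_\rho$. Its uniqueness implies that {\it $\psi_\rho$ is zero or an eigenvector of every unitary that preserves both $|P|$ and $\rho$.} In particular, $E(\rho)=0$ whenever these unitaries have no common eigenvector in the range of $\rho$.

\subsubsection{Criterion for optimality}

Consider a decomposition (\ref{one}) with $\psi$ entangled, and let $V$ be the range of $\rho$. Define the linear form
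\begin{equation}
\ell(\phi)=\frac{1}{d\,P(\psi)}\,\frac{\partial}{\partial\epsilon}P(\psi+\epsilon\phi)\Big|_{\epsilon=0},
\end{equation}
for which $\ell(\psi)=1$. {\it The decomposition is optimal if and only if there is a Hermitian operator $M$ on $V$ such that}
\begin{eqnarray}
\label{crit}
&\mbox{(a)}&\bra{\zeta}M\ket{\zeta}\leq0\quad\mbox{for all roots }\zeta\in V,\nonumber\\
&\mbox{(b)}&\tr M\omega=0,\\
&\mbox{(c)}&\bra{\psi}M\ket{\phi}=E(\psi)\,\ell(\phi)\quad\mbox{for all }\phi\in V.\nonumber
\end{eqnarray}
The usual witness bounds\cite{witness} require $\bra{\phi}M\ket{\phi}\leq E(\phi)$ for all vectors. Here only the roots have to be checked.

To prove sufficiency, write $\phi\in V$ as $x\psi+v$ with $\ell(v)=0$, and use Eq.~(\ref{roots}) with $u=\psi$. The coefficient of $z^{d-1}$ is $d\,P(\psi)\ell(v)=0$, so $m=0$. By (c), $\bra{\psi}M\ket{v}=0$. Condition (a), applied to a root $z_k\psi+v$ with $|z_k|=R$, then gives $\bra{v}M\ket{v}\leq-E(\psi)R^2$. Hence, by Eq.~(\ref{key}),
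\begin{equation}
\label{chain}
\bra{\phi}M\ket{\phi}=E(\psi)|x|^2+\bra{v}M\ket{v}\leq E(\psi)(|x|^2-R^2)\leq E(\phi).
\end{equation}
It follows that $E(\rho)\geq\tr M\rho=E(\psi)$.

To prove necessity, note that $\rho$ is an interior point of the positive cone on $V$. The convex homogeneous function $E$ therefore has a supporting linear functional there, $\tr M\sigma\leq E(\sigma)$ with equality at $\sigma=\rho$. This gives (a). It also forces $\bra{\phi_i}M\ket{\phi_i}=E(\phi_i)$ for each member of an optimal decomposition, which gives (b). Finally, $E(\phi)-\bra{\phi}M\ket{\phi}$ is smooth and minimal at $\psi$, and the vanishing of its derivative is (c).

The same reasoning shows when several entangled vectors can be optimal as well. If an optimal decomposition contains nonparallel entangled vectors $\psi$ and $\phi$, the supporting $M$ satisfies (a) and (c), and Eq.~(\ref{chain}) is an equality. By the equality case of Eq.~(\ref{key}), their span contains a single root or two roots of equal multiplicity. These are exactly the planes solved in Ref.\cite{ra}.

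\subsection{Case of Noisy Stabilizer States}

Let $P$ be an SL-invariant polynomial of $n$ qubits, and let $S_0$ be a normalized stabilizer state with $E(S_0)>0$. The joint eigenvectors $S_a$ of its stabilizer form a nondegenerate eigenbasis. Any two of them are exchanged, up to phases, by a product of Pauli matrices. Such products preserve $|P|$, so $E(S_a)=E(S_0)$.

For $a\neq b$, the operator $[S_a]+[S_b]$ is invariant under the stabilizer and under this exchange. These have no common eigenvector in its range, so $[S_a]+[S_b]\in{\cal Z}$.

Now let $\sigma\in{\cal Z}$ be a state diagonal in this basis, for instance white noise. Put $\rho(p)=p[S_0]+(1-p)\sigma$, and let $p_0<1$ be the largest $p$ with $\rho(p)\in{\cal Z}$. For $p_0<p<1$, symmetry gives $[\psi_{\rho(p)}]=t[S_a]$ for some $a$ and some $t>0$.

The operator $M$ of Eq.~(\ref{crit}) has $M_{aa}=E(S_0)$. By (a), $M_{bb}\leq-M_{aa}<0$ for every other $S_b$ in the range. Since $0<\tr M\rho(p)\leq pM_{00}$, we must have $a=0$.

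If $t<(p-p_0)/(1-p_0)$, then $\rho(p)-t[S_0]$ is a positive multiple of some $\rho(p')$ with $p'>p_0$, which is not in ${\cal Z}$. So $t\geq(p-p_0)/(1-p_0)$, and convexity gives the opposite inequality. Therefore
\begin{equation}
\label{stab}
E(\rho(p))=E(S_0)\,\frac{(p-p_0)_+}{1-p_0}.
\end{equation}
This applies to $\Phi_1$, to $\Phi_3$, and to any graph state detected by $P$. The linear law found in Ref.\cite{se} for the three-tangle thus holds for every number of qubits and every invariant.

\section{Entanglement of Four-Qubit States}

\subsection{Case $\rho_j$, with and without Coherence}

By the pure-state formulas of Ref.\cite{jp}, whenever $P_i(\Phi_j)\neq0$ the polynomial $P_i(x\Phi_j+y{\rm W}_4)$ is a multiple of $x^{d-k}(x^k\pm\lambda^ky^k)$ with $k\geq2$. The values of $\lambda^2$ are listed in Table I.

\begin{center}
\begin{tabular}{c|ccccc}\hline\hline
$(i,j)$ & $\ (1,1)\ $ & $\ (2,1)\ $ & $\ (3,1)\ $ & $\ (1,2)\ $ & $\ (3,3)\ $\\ \hline
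$\lambda^2$ & $\sqrt3$ & $2$ & $0$ & $24^{1/3}$ & $3/2$\\ \hline\hline
\end{tabular}

\vspace{0.1cm}
Table I: Squared radius of the roots of $P_i$ in the range of $\rho_j$.
\end{center}

With $u=\Phi_j$ and $v={\rm W}_4$ we have $m=0$ and $R=\lambda$. The farthest roots average to $\lambda^2[\Phi_j]+[{\rm W}_4]$, and ${\rm W}_4$ is itself a root. The rule (\ref{far}) therefore gives
\begin{equation}
{\cal G}^{(4)}_i(\rho_j)={\cal G}^{(4)}_i(\Phi_j)\,\big(p-\lambda^2(1-p)\big)_+ .
\end{equation}
This proves the expressions for the linear monotones in Ref.\cite{jp}.

The rule also applies away from the axis of the Bloch ball. As an example take an arbitrary state on the range of $\rho_3$,
\begin{equation}
\rho=\rho_3+\gamma\ket{\Phi_3}\bra{{\rm W}_4}+\bar\gamma\ket{{\rm W}_4}\bra{\Phi_3}.
\end{equation}
Here $|P_3|=|x^{10}x_+x_-|$ with $x_\pm=x\pm\sqrt{3/2}\,y$. In the coordinates $(x_+,x_-)$ the entries of $\rho$ are
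\begin{equation}
\rho_{\pm\pm}=\frac{3-p}{2}\pm\sqrt6\re\gamma,\qquad C\equiv\rho_{+-}=\frac{5p-3}{2}-i\sqrt6\im\gamma .
\end{equation}

Suppose that $\rho\notin{\cal Z}$. The tenfold root does not occur, so $\omega$ in Eq.~(\ref{one}) is diagonal in these coordinates. The admissible $\psi$ are then those with $x_+\bar x_-=C$ and $|x_\pm|^2\leq\rho_{\pm\pm}$. Since $4|x|^2=|x_+|^2+|x_-|^2+2\re C$ and $|x_+x_-|$ is fixed, the optimum makes $|x_+|$ and $|x_-|$ as nearly equal as possible. Thus
\begin{equation}
\label{ball}
{\cal G}^{(4)}_3(\rho)=|C|^{1/6}\left(\frac{\mu+|C|^2/\mu+2\re C}{4}\right)^{5/6},\qquad
\mu=\min(|C|,\rho_{++},\rho_{--}),
\end{equation}
with the value $0$ at $C=0$. For $\rho\in{\cal Z}$ one has $C=-\mu$, so Eq.~(\ref{ball}) holds on the whole ball.

\subsection{Case of Rank up to Nine}

Let $\ket{e_i}$ be the basis vector with a single $1$, at qubit $i$, and let $\ket{\bar e_i}$ be its bitwise complement. Put $\widetilde{\rm W}_4=\frac12\sum_ie_i$. For $p+q_1+q_3=1$ and $0\leq\eta\leq1$ we consider
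\begin{eqnarray}
\label{family}
\varrho&=&p[\Phi_1]+\eta\Big(q_1[\widetilde{\rm W}_4]+q_3[{\rm W}_4]\Big)\nonumber\\
&&+\frac{1-\eta}{4}\sum_{i=1}^4\Big(q_1[e_i]+q_3[\bar e_i]\Big).
\end{eqnarray}
For positive weights the rank is three at $\eta=1$ and nine at $\eta<1$. The state $\rho_1$ is the case $\eta=1$, $q_1=0$.

\subsubsection{The polynomials}

Contract qubits $i$ and $j$ of $\phi$ with $(1,\alpha)$ and $(1,\beta)$. Write the determinant of the remaining $2\times2$ matrix as $\sum_{k,l=0}^2(N_{ij})_{kl}\alpha^k\beta^l$. A two-qubit vector $\chi$ satisfies $\chi^T(\sigma_2\otimes\sigma_2)\chi=-2\det\chi$, so each bracket in Eq.~(\ref{filters}) represents one of the forms $-2N_{ij}$. Contraction with $g$ becomes the pairing $\xi^T\Gamma\xi'=\xi_1\xi_1'-2\xi_0\xi_2'-2\xi_2\xi_0'$ of coefficient vectors. With $A_{ij}=N_{ij}\Gamma$ we have, up to signs,
\begin{equation}
\label{traces}
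P_1=8\tr(A_{12}A_{23}A_{31}),\quad P_2=16\tr(A_{12}A_{24}A_{43}A_{31}),\quad P_3=32\prod_{j=2}^4\tr(A_{1j}A_{j1}).
\end{equation}

The vectors in the range of $\varrho$ have the form $\phi=x\Phi_1+\sum_i(y_ie_i+w_i\bar e_i)$. Put $a=x/\sqrt2$ and $t_i=y_iw_i$, and let $k,l$ be the two qubits other than $i,j$. Expanding the determinant gives
\begin{equation}
A_{ij}=\begin{pmatrix}-2y_jw_i&aw_i&2y_ky_l\\-2ay_j&c_{ij}&-2aw_j\\2w_kw_l&ay_i&-2y_iw_j\end{pmatrix},
\qquad c_{ij}=a^2+t_i+t_j-t_k-t_l .
\end{equation}
Let $s_1,s_2,s_3$ be the elementary symmetric polynomials of $t_1,\dots,t_4$, and let $D=\prod_iy_i+\prod_iw_i$. Sorting the terms of the trace by how often the middle index occurs, we get
\begin{eqnarray}
\tr(A_{12}A_{23}A_{31})&=&c_{12}c_{23}c_{31}-4a^2(t_3c_{12}+t_1c_{23}+t_2c_{31})\nonumber\\
&&+8a^2(t_1t_2+t_2t_3+t_3t_1)-12a^2D-16s_3 .
\end{eqnarray}
This simplifies to
\begin{equation}
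\label{P1}
P_1=h^3-16s_2h-192s_3-48x^2D,\qquad h=x^2-2s_1 .
\end{equation}

For $\eta=1$ we need only $y_i=y/2$ and $w_i=w/2$. All $A_{ij}$ are then equal to one matrix $A$, with $\tr(2A)=h=x^2-2yw$ and $\tr(2A)^2=h^2$. Eq.~(\ref{P1}) and Newton's identities give
\begin{equation}
\label{Psym}
P_1=h^3-3x^2(y^2+w^2)^2,\qquad P_2=h^4-4hx^2(y^2+w^2)^2,\qquad P_3=\tfrac12h^6 .
\end{equation}
At $y=0$ these agree with Ref.\cite{jp}.

\subsubsection{Construction of the decomposition}

For $\nu\geq0$, let $X_\nu(q_1,q_3)$ be the largest real solution of
\begin{equation}
\label{cubic}
\left(X-2\sqrt{q_1q_3}\right)^3=\nu X(q_1+q_3)^2 .
\end{equation}
Geometric means are concave, so the nonnegative triples $(X,q_1,q_3)$ with
\begin{equation}
\label{cone}
X\leq2\sqrt{q_1q_3}+\nu^{1/3}X^{1/3}(q_1+q_3)^{2/3}
\end{equation}
form a convex cone. This cone contains every triple with $X=0$. Hence Eq.~(\ref{cone}) is equivalent to $X\leq X_\nu(q_1,q_3)$, and $X_\nu$ is superadditive.

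Take $\nu=3,4,0$ for $j=1,2,3$, respectively. By Eq.~(\ref{Psym}), the vector $\sqrt{X_\nu}\,\Phi_1+\sqrt{q_1}\,\widetilde{\rm W}_4+\sqrt{q_3}\,{\rm W}_4$ is a root of $P_j$. Apply to it the local unitaries $\bigotimes_i\mbox{diag}(1,e^{i\theta_i})$ with $\sum_i\theta_i\in2\pi\mathbb{Z}$. They fix $\Phi_1$ and multiply $e_i$ and $\bar e_i$ by $e^{i\theta_i}$ and $e^{-i\theta_i}$.

Averaging over all these unitaries gives the operator (\ref{family}) with $\eta=0$ and with $p$ replaced by $X_\nu$. Averaging over the four with equal $\theta_i$ gives the same operator with $\eta=1$. By mixing, it lies in ${\cal Z}$ for every $\eta$. The operator with $p$ replaced by $0$ also lies in ${\cal Z}$, because $e_i$, $\bar e_i$, $\widetilde{\rm W}_4$, and ${\rm W}_4$ are roots. Therefore
\begin{equation}
\label{upper}
{\cal G}^{(4)}_j(\varrho)\leq{\cal G}^{(4)}_j(\Phi_1)\,\big(p-X_\nu(q_1,q_3)\big)_+ .
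\end{equation}

\subsubsection{Proof of optimality}

Put $Y_1=\sum_i|y_i|^2$, $Y_3=\sum_i|w_i|^2$, and $b=2\sqrt{Y_1Y_3}$. The Cauchy--Schwarz inequality gives $\sum_i|t_i|\leq b/2$, so $X\equiv|h|+b\geq|x|^2$. Maclaurin's inequalities give $|s_2|\leq3b^2/32$, $|s_3|\leq b^3/128$, and $|D|\leq(Y_1^2+Y_3^2)/16$. At a root of Eq.~(\ref{P1}) we thus have
\begin{equation}
(X-b)^3=|h|^3\leq\tfrac32b^2(|h|+b)+3X(Y_1^2+Y_3^2)=3X(Y_1+Y_3)^2 .
\end{equation}
Hence every root of $P_1$ in the range satisfies $|x|^2\leq X_3(Y_1,Y_3)$. For $\eta=1$, Eq.~(\ref{Psym}) gives $|h|^3\leq\nu X(Y_1+Y_3)^2$ at the roots of $P_2$ and $P_3$, so these satisfy $|x|^2\leq X_\nu(Y_1,Y_3)$.

The polynomials are even in $x$. So Eq.~(\ref{key}) applies to $u=\Phi_1$ and $v=\phi-x\Phi_1$, with $m=0$ and $R^2\leq X_\nu(Y_1,Y_3)$:
\begin{equation}
{\cal G}^{(4)}_j(\phi)\geq{\cal G}^{(4)}_j(\Phi_1)\left(|x|^2-X_\nu(Y_1,Y_3)\right).
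\end{equation}
In any decomposition of $\varrho$ the quantities $|x|^2$, $Y_1$, and $Y_3$ sum to $p$, $q_1$, and $q_3$. Superadditivity of $X_\nu$ then shows that Eq.~(\ref{upper}) is an equality in the cases of Table II.

\begin{center}
\begin{tabular}{ccc}\hline\hline
$j$ & ${\cal G}^{(4)}_j(\varrho)$ & valid for\\ \hline
$1$ & $\big(p-X_3(q_1,q_3)\big)_+$ & $0\leq\eta\leq1$\\
$2$ & $\big(p-X_4(q_1,q_3)\big)_+$ & $\eta=1$\\
$3$ & $\quad2^{-1/6}\big(p-2\sqrt{q_1q_3}\big)_+\quad$ & $\eta=1$\\ \hline\hline
\end{tabular}

\vspace{0.1cm}
Table II: Entanglement of the state (\ref{family}), with $X_\nu$ defined by Eq.~(\ref{cubic}).
\end{center}

For example, $\eta=0$ and $q_1=q_3$ describe a GHZ state that suffers, with probability $1-p$, a random $\sigma_x$ or $\sigma_y$ error on a random qubit. Its ${\cal G}^{(4)}_1$ is positive exactly for $p>(1+h_0)/(2+h_0)\approx0.756$, where $h_0$ is the real solution of $h_0^3=3h_0+3$.

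\section{Discussion and Conclusions}

We have shown that one entangled vector suffices in the convex roof of every linear polynomial monotone. In rank $2$ the roof is given by Eq.~(\ref{rank2}), and the optimal decompositions (\ref{far}) are those that use only the farthest roots. No symmetry or orthogonality is required. The formula therefore covers the further rank-$2$ mixtures proposed at the end of Ref.\cite{jp}, as well as the three-tangle of every three-qubit marginal of a four-qubit pure state.

The rule can be checked against the GHZ--W ball of Ref.\cite{ost}. With a suitable sign convention, the roots $z\,{\rm GHZ}+{\rm W}$ lie at $z=0$ and $z^3=\lambda^3$, where $\lambda^2=2^{7/3}/3$\cite{losu}. Taking $u$ at $z=-\lambda/2$ amounts to the change of variable $z\mapsto\lambda/(z+\lambda/2)$. It sends the roots to $2$, $\pm2i/\sqrt3$, and $2/3$. Their centroid is $2/3$, and the first three are all at distance $4/3$ from it. Hence $u$ is the apex of an optimal tetrahedron. Its GHZ weight is $2^{1/3}/(3+2^{1/3})$, which is the exact value of the number $0.295762$ reported there.

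The exponent $2/d$ cannot in general be raised. For a power $\alpha>1$ of the concurrence of normalized states, strict convexity and Wootters' decomposition\cite{woot} force all members of an optimal decomposition to be equally entangled. Accordingly, our results concern the monotones ${\cal G}^{(4)}_j$. For the roofs of the powers ${\cal F}^{(4)}_j$ they give the zero set and, by convexity, a lower bound.

Above rank $2$, Eq.~(\ref{main}) is not a closed formula, because the cone ${\cal Z}$ is in general no longer polyhedral. It reduces the computation of $E$ to the description of ${\cal Z}$ and the choice of one vector, and symmetry can fix the direction of that vector. For a stabilizer state with white noise only the threshold $p_0$ in Eq.~(\ref{stab}) remains. We have not determined this number for the four-qubit invariants.

\end{document}
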